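\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\WW}{\mathbb W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\T}{\mathrm T}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\I}{\mathrm{Ideal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
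\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The obstructions to dimension reduction]{The obstructions to dimension reduction for C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stable rank of $A\otimes\W$ and of $A\otimes\Z$ for every C*-algebra $A$, where $\W$ and $\Z$ are the Razak--Jacelon and Jiang--Su algebras. More generally, under a weak comparison hypothesis, implied by $\Z$-stability and by finite nuclear dimension, a C*-algebra has stable rank one exactly when its index maps vanish and no quotient of its stabilization contains a properly infinite projection. We also show that the quasitrace cone of a separable C*-algebra without such projections is the trace cone of an approximately subhomogeneous algebra. Together with the recent classification of $\W$-stabilizations by traces, this shows that for separable nuclear $A$ the algebra $A\otimes\W$ is an inductive limit of 1-dimensional NCCW-complexes if and only if it has stable rank one.
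\end{abstract}

\maketitle

\section{Introduction}

Stable rank, decomposition rank and the dimension of inductive limit decompositions all tend to drop when a C*-algebra is tensored with a suitable simple one. Santiago \cite{San} studied this effect for the Jiang--Su algebra $\Z$, the Razak--Jacelon algebra $\W$ of \cite{Jac}, and their relatives. For limits of recursive subhomogeneous algebras with no dimension growth and finitely many ideals, he showed that stable rank one is equivalent to the vanishing of the index maps. He proved that $\sr(A\otimes\W)=1$ for a class of algebras containing the separable type I algebras, and that $\sr(A\otimes\Z)=1$ when $A$ is approximated by recursive subhomogeneous algebras of dimension one. Finally, for separable $A$ approximated by homogeneous algebras $\mathrm C_0(X,\M_n)$, he showed that $A\otimes\W$ is built from 1-dimensional noncommutative CW-complexes (NCCW-complexes).

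The simple case is now well understood. Simple finite $\Z$-stable algebras have stable rank one \cite{Ror,FLL}, and so do simple stably finite pure algebras \cite{Lin}. Thiel \cite{Thi2} has shown that a unital simple nonelementary algebra with strict comparison by traces is pure. The structure of $A\otimes\W$ for simple nuclear $A$ follows from \cite{EGLN}.

Less is known without simplicity. Robert \cite{Rob4} proved that projectionless $\Z$-stable algebras almost have stable rank one. Decomposition rank is at most two for $\Z$-stable approximately subhomogeneous (ASH) algebras \cite{ENST}, and it has been determined for $\mathcal O_\infty$-stable algebras \cite{BGSW}. Two recent preprints treat all separable nuclear algebras: \cite{OA1} shows that $A\otimes\Z$ has nuclear dimension at most one, and \cite{OA2} proves the conjecture of Robert that motivated \cite{San}. Here $\T(A)$ is the topological cone of lower semicontinuous $[0,\infty]$-valued traces \cite{ERS}.

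\begin{theorem}[\cite{OA2}]\label{thm:class}
If $A$ and $B$ are separable and nuclear and $\T(A)\cong\T(B)$ as topological cones, then $A\otimes\W\otimes\K\cong B\otimes\W\otimes\K$.
\end{theorem}

Neither of these two results decides when $A\otimes\W$ has stable rank one, has finite decomposition rank, or is ASH. We answer these questions by replacing the hypotheses of \cite{San} with necessary and sufficient conditions.

\begin{definition}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item $A$ has property \textup{(F)} if no quotient of $A\otimes\K$ contains a nonzero properly infinite projection.
\item $A$ has property \textup{(K)} if the index map $\mathrm K_1(A/I)\to\mathrm K_0(I)$ is zero for every ideal $I$.
\item $A$ has \emph{bounded perforation} with constant $m\in\mathbb N$ if, for $x,y\in\Cu(A)$ and $k\ge1$, the inequality $kx\le ky$ implies $x\le my$.
\end{enumerate}
\end{definition}

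Bounded perforation is a variant of the controlled comparison of \cite{APTV}. It holds for $\Z$-stable algebras, for pure algebras and for algebras of finite nuclear dimension (see Section \ref{sec:cu}). Write $A_{\mathrm{ab}}$ for the largest commutative quotient of $A$, and $\QT(A)$ for the cone of lower semicontinuous 2-quasitraces, which is $\T(A)$ when $A$ is exact.

\begin{theorem}\label{thm:main}
Let $A$ be a nonzero C*-algebra.
\begin{enumerate}
\item If $A$ has bounded perforation, then $\sr(A)=1$ if and only if $A$ has \textup{(F)} and \textup{(K)}.
\item Suppose that $\Cu(A)$ is almost unperforated and $\sr(A)\neq1$. If $A$ has a unital purely infinite simple quotient, then $\sr(A)=\infty$. Otherwise $\sr(A)=\max\{2,\sr(A_{\mathrm{ab}})\}$.
\item $\sr(A\otimes\W)$ is $1$ if $A$ has \textup{(F)}, and $2$ otherwise. Also,
\[
\sr(A\otimes\Z)=\begin{cases}1&\text{if $A$ has \textup{(F)} and \textup{(K)}},\\
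\infty&\text{if some unital simple quotient of $A$ is not stably finite},\\
2&\text{otherwise}.\end{cases}
\]
\item If $A$ is separable and has \textup{(F)}, then $\QT(A)\cong\T(B)$ for some separable ASH algebra $B$.
\item If $A$ is separable and nuclear, the following are equivalent: $A$ has \textup{(F)}; $\sr(A\otimes\W)=1$; $\dr(A\otimes\W)<\infty$; $\dr(A\otimes\W)=1$; $A\otimes\W$ is an inductive limit of 1-dimensional NCCW-complexes.
\end{enumerate}
\end{theorem}

Part (v) uses Theorem \ref{thm:class}, which at present is available only as a preprint. Parts (i)--(iv) do not depend on it.

Part (i) removes the restriction to finitely many ideals from Santiago's first result, since separable algebras of the kind he considers have finite nuclear dimension and (F). It also shows that a simple algebra with bounded perforation is purely infinite or has stable rank one; no assumption on divisibility, quasitraces or a unit is needed. Some comparison hypothesis is necessary, by Villadsen's examples \cite{Vil}. Part (iii) shows that the obstruction to $\sr(A\otimes\W)=1$ noticed in \cite[Section 3.1]{San} is the only one. It also gives $\sr(A\otimes\Z)\le\sr(A)$, as suggested in the introduction of \cite{San}. The other simple tensor factors considered there are treated in Corollaries \ref{cor:tensor} and \ref{cor:last}.

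The proof of (i) is a Gaussian elimination that uses the annihilator of a zero divisor as spare room. The use of zero divisors and nilpotents goes back to R\o rdam (see \cite{Ror,Rob4}), and the role of a large kernel is visible in \cite[Proposition 3.4]{Phi}. The proof of (iv) begins with a Shen-type argument \cite{EHS}; compare \cite{MR} for the trace cones of AF-algebras. Its new ingredient is a system of edges that makes the resulting finite-dimensional approximations continuous on the whole trace cone.

Section 2 collects the preliminaries. Parts (i)--(iii) are proved in Section \ref{sec:sr}, and parts (iv) and (v) in Section \ref{sec:dim}.

\section{Preliminary definitions and results}

Ideals are closed and two-sided. We write $\widetilde A$ for $A$ with a new unit adjoined, $\Her(a)$ for $\overline{aAa}$, and $\WW$ for $\W\otimes\K$. The trace of $\WW$, and the unnormalized trace on matrices, are denoted by $\Tr$.

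\subsection{Stable rank and index maps}

Stable rank one passes to ideals, quotients and inductive limits, implies stable finiteness, and is Morita invariant \cite{Rie,BP}. Stable rank does not increase in quotients, and it is infinite for a unital algebra with a properly infinite matrix algebra \cite{Rie}. We use the following form of \cite[Lemma 3]{Nis}: $\sr(A)=1$ if and only if $\sr(I)=\sr(A/I)=1$ and the index map of $I\subseteq A$ is zero. In that case unitaries lift from $\widetilde A/I$. In particular, stable rank one implies (F) and (K).

\begin{lemma}\label{lem:K}
Suppose that $A$ has \textup{(K)}, and let $I$ be an ideal.
\begin{enumerate}
\item Every ideal and every quotient of $A$ has \textup{(K)}.
\item If $A$ is stable, then unitaries and invertibles lift from $\widetilde A/I$ to $\widetilde A$.
\item If $A$ has \textup{(F)}, then $\widetilde A/I$ is finite.
\item If $A$ is of type I, then $\sr(A)=1$.
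\end{enumerate}
\end{lemma}

\begin{proof}
(i) Property (K) says that all the maps $\mathrm K_0(I)\to\mathrm K_0(A)$ are injective, which passes to ideals. Equivalently, all the maps $\mathrm K_1(A)\to\mathrm K_1(A/I)$ are surjective, which passes to quotients.

(ii) For a stable algebra, $\mathrm K_1$ is the group of components of the unitary group of the unitization. Unitaries in the identity component lift, and so do positive invertibles.

(iii) Let $s\in\widetilde A/I$ be an isometry with $p=1-ss^*\ne0$. Then $p\in A/I$. By (i) the index $-[p]$ of $s$ vanishes in the $\mathrm K_0$-group of the ideal generated by $p$, which is $\mathrm K_0(p(A/I)p)$. Hence $p^{\oplus(n+1)}\sim p^{\oplus n}$ for some $n\geq 1$, and $p^{\oplus n}$ is properly infinite. This contradicts (F).

(iv) By Zorn's lemma there is an ideal $J$ maximal with $\sr(J)=1$. If $J\ne A$, then $A/J$ has a nonzero commutative hereditary subalgebra $\mathrm C_0(U)$. It is Morita equivalent to an ideal $J'/J$, so it has (K). Let $f\in\mathrm C(U^+)$ with $f(\infty)=1$, let $0<\epsilon<1$, and put $X=\{|f|\ge\epsilon\}$. By (K), and taking determinants, $f|_X$ is homotopic to the restriction of a function without zeros on $U^+$. So it extends to such a function $g$. Replacing $g$ by $g\min(1,\epsilon/|g|)$ off $X$ gives an invertible function within $2\epsilon$ of $f$. Thus $\sr(J'/J)=1$. Then $\sr(J')=1$, a contradiction.
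\end{proof}

\subsection{Comparison in the Cuntz semigroup}\label{sec:cu}

See \cite{CEI} for the Cuntz semigroup $\Cu(A)$ and the compact containment relation $\ll$. We put $\infty x=\sup_nnx$, and we write $\I(x)$ for the ideal generated by a representative of $x$. Then $x\le\infty y$ if and only if $\I(x)\subseteq\I(y)$.

The semigroup is \emph{almost unperforated} if $(k+1)x\le ky$ implies $x\le y$. This holds for $\Z$-stable algebras \cite{Ror} and, by definition, for pure ones. If $A$ has nuclear dimension $n$, then $(k+1)x\le ky$ implies $x\le(n+1)y$ \cite{Rob1}. Since $kx\le ky$ implies $(k+1)x\le k(2y)$, both conditions give bounded perforation. Bounded perforation passes to ideals. It passes to quotients because $x\le y$ modulo $I$ means that $x\le y+z$ for some $z\in\Cu(I)$.

We use Glimm's lemma in the form \cite[Proposition 4.10]{KR}: if $\pi$ is an irreducible representation of $H$ of dimension at least $N$, then $\pi\circ\phi\neq0$ for some *-homomorphism $\phi\colon\mathrm C_0((0,1])\otimes\M_N\to H$.

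\begin{lemma}\label{lem:pi}
Let $A$ have bounded perforation, and let $x\in\Cu(A)$ be nonzero with $2x\le x\ll x$. Then $\I(x)$ has a purely infinite simple quotient. In particular, $A$ does not have \textup{(F)}.
\end{lemma}

\begin{proof}
Since $x\ll x$, the ideal $\I(x)$ has a simple quotient $Q$. The image of $x$, still denoted by $x$, is compact and is the largest element of $\Cu(Q)$. So $Q$ is not elementary. Let $m$ be the perforation constant and let $0\neq y\in\Cu(Q)$. By Glimm's lemma there is $y_0\ne0$ with $my_0\le y$. For some $k$ we have $kx=x\le ky_0$, whence $x\le my_0\le y$. Thus $\Cu(Q)=\{0,\infty\}$ and $Q$ is purely infinite.
\end{proof}

\subsection{The Cuntz semigroup of $A\otimes\W$}\label{sec:S}

Let $A$ be separable and put $S=\Cu(A\otimes\W)$ and $T=\QT(A)$. We need the following facts from \cite{ERS} and \cite[Sections 3--5]{Rob3}.

The cone $T$ is compact and metrizable, with continuous operations. The semigroup $S$ is a cone of linear functions $T\to[0,\infty]$, with pointwise order, addition, multiplication by positive scalars, and suprema of increasing sequences. Every functional on $S$ is evaluation at a point of $T$. A net $\tau_\alpha$ converges to $\tau$ if and only if
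\[
\limsup x'(\tau_\alpha)\le x(\tau)\le\liminf x(\tau_\alpha)\qquad\text{whenever }x'\ll x.
\]
Finally, $S$ has refinement. If $\sum_ya_y\le\sum_zb_z$ and $a_y'\ll a_y$, then there are $g_{yz},r_z\in S$ with
\begin{equation}\label{eq:ref}
a'_y\ll\sum_zg_{yz}\le a_y,\qquad \sum_yg_{yz}+r_z=b_z .
\end{equation}
The refinement theorem of \cite[Section 4]{Rob3} gives this with $\sum_y g_{yz}\le b_z$. After shrinking the $g_{yz}$ slightly, \cite[Section 3.3]{Rob3} provides the complements $r_z$.

If $\sr(A\otimes\W)=1$, then $S$ is \emph{weakly cancellative}: $x+z\ll y+z$ implies $x\le y$ \cite[Theorem 4.3]{RW}.

\begin{lemma}\label{lem:shen}
Suppose that $S$ is weakly cancellative. Let $Y$ be a finite set and let $h_y'\ll h_y$ in $S$ for $y\in Y$. Consider finitely many pairs $u,v\in[0,\infty)^Y$ with $\sum u(y)h_y\ll\sum v(y)h_y$. Then there are $\sigma_1,\dots,\sigma_n\in[0,\infty)^Y$ and $g_1,\dots,g_n\in S$ such that
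\[
h'_y\ll\sum_i\sigma_i(y)g_i\le h_y,\qquad \sigma_i\cdot u\le\sigma_i\cdot v
\]
for all $y$, all $i$ and all the given pairs.
\end{lemma}

\begin{proof}
Consider first one pair, and put $w=|u-v|$. Weak cancellation gives
\[
\sum_{u(y)>v(y)}w(y)h_y\le\sum_{u(z)<v(z)}w(z)h_z .
\]
Apply \eqref{eq:ref} with $a'_y=w(y)h_y'$. For the pairs $(\sigma_i,g_i)$ take all
\[
\bigl(\delta_y/w(y)+\delta_z/w(z),\,g_{yz}\bigr),\qquad \bigl(\delta_z/w(z),\,r_z\bigr),
\]
together with $(\delta_y,h_y)$ for those $y$ with $u(y)=v(y)$.

For several pairs, first enlarge the $h'_y$ so that $\sum u(y)h_y\ll\sum v(y)h_y'$ for each of them, and treat one pair. The remaining pairs then satisfy $\sum(\sigma_i\cdot u)g_i\ll\sum(\sigma_i\cdot v)g_i$. Choose $g_i'\ll g_i$ with $h_y'\ll\sum\sigma_i(y)g_i'$ and apply the induction hypothesis to $g_i'\ll g_i$. The resulting vectors are nonnegative combinations of the $\sigma_i$, so they still satisfy the first inequality.
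\end{proof}

For $a\in(A\otimes\WW)_+$ and $g\in\mathrm C[0,1]_+$ put
\[
\langle g,a\rangle=\int_0^1g(t)\,[(a-t)_+]\,dt .
\]
This function on $T$ is the supremum of its dyadic lower Riemann sums, so it lies in $S$.

\begin{lemma}\label{lem:int}
Let $g\neq0$ and $t_0=\inf\{t:g(t)>0\}$. If $[(a-t_0)_+]\ll\infty y$, then $\langle g,a\rangle\ll\langle g,a\rangle+\epsilon y$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Put $k(t)=[(a-t)_+]$, so that $k(t)\ll k(s)$ for $s<t$. Cut $[t_0,1]$ into intervals $[t_{l-1},t_l]$, $1\le l\le n$, of equal length $h$, and let $m_l$ be the minimum of $g$ on the $l$-th one. Then $x=\sum_{l<n}hm_lk(t_{l+1})\ll\langle g,a\rangle$. Let $\delta$ bound the oscillation of $g$ on intervals of length $3h$. On the interval numbered $l+2$ we have $gk\le(m_l+\delta)k(t_{l+1})$. Hence
\[
\langle g,a\rangle\le x+(\delta+2h\|g\|)k(t_0).
\]
Since $k(t_0)\ll My$ for some $M$, it suffices to take $n$ large.
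\end{proof}

\subsection{NCCW-complexes and the algebra $\WW$}

A \emph{1-dimensional NCCW-complex} is a pullback $\mathrm C([0,1],F)\oplus_{F\oplus F}E$, where $E$ and $F$ are finite dimensional and the map $E\to F\oplus F$ need not be unital. Let $\NN$ be the class of inductive limits of sequences of these. They are semiprojective \cite{ELP}, and their quotients lie in $\NN$. Consequently a separable algebra lies in $\NN$ as soon as each of its finite subsets is approximately contained in a homomorphic image of an algebra in $\NN$ \cite[Section 3]{Thi1}.

\begin{lemma}\label{lem:her}
The class $\NN$ is closed under passing to hereditary subalgebras.
\end{lemma}

\begin{proof}
These algebras have stable rank one. By \cite[Corollary 4]{CEI}, a hereditary subalgebra of $\varinjlim C_n$ is an inductive limit of hereditary subalgebras of the $C_n\otimes\K$. So it suffices to treat $\Her(c)$, where $c\in(C\otimes\K)_+$ and $C$ is a complex. By norm approximation, $[c]$ is an increasing supremum of classes $[(c'-t)_+]$ with $c'\in\M_r(C)_+$ piecewise linear on $[0,1]$. In stable rank one, Cuntz comparison and equivalence are embedding and isomorphism of Hilbert modules \cite[Theorem 3]{CEI}. Hence $\Her(c)$ is an inductive limit of the algebras $\Her((c'-t)_+)$.

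By Rellich's theorem, $c'$ has analytic eigenvalues and eigenvectors on each linear piece. After a finite subdivision, the support projection of $(c'-t)_+$ is therefore continuous on each open subinterval and extends continuously to its closure. At the ends, this extension dominates the support projection. This exhibits $\Her((c'-t)_+)$ as a 1-dimensional NCCW-complex.
\end{proof}

The algebra $\WW$ is the closure of an increasing union of 1-dimensional NCCW-complexes and has trivial K-theory \cite{Jac}. Also, $\WW\otimes\WW\cong\WW$ \cite{EGLN}. By \cite{KK,Dean,Rob2}, $\WW\cong\mathcal O_2\rtimes_\alpha\mathbb R$ for a flow $\alpha_t(s_j)=e^{i\lambda_jt}s_j$, and the dual flow $\hat\alpha$ scales the trace. So for each $t>0$ there is an automorphism $\theta_t$, homotopic to the identity, with $\Tr\circ\theta_t=t\Tr$.

\begin{lemma}\label{lem:homotopy}
The endomorphisms $\id$ and $\id\oplus\id$ of $\WW$ are homotopic.
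\end{lemma}

\begin{proof}
We follow Cuntz's argument for $\mathcal O_2$. An $\alpha$-invariant unitary $v\in\mathcal O_2$ defines an equivariant endomorphism $s_j\mapsto vs_j$. This induces an endomorphism $\Lambda_v$ of $\WW$ that depends continuously on $v$. The invariant unitary $u=\sum_{i,j}s_is_js_i^*s_j^*$ is self-adjoint, so $\Lambda_u$ is homotopic to $\Lambda_1=\id$. On $\mathcal O_2$ we have $\Lambda_u(x)=\sum s_jxs_j^*$, and $\Lambda_u$ fixes the unitaries $U_t$ implementing $\alpha$. Since $s_j^*U_t=e^{i\lambda_jt}U_ts_j^*$, we get $\Lambda_u(y)=\sum_js_j\hat\alpha_{\lambda_j}(y)s_j^*$ on $\WW$. This map is homotopic to $\id\oplus\id$.
\end{proof}

\section{Main results}

\subsection{Reduction of the stable rank}\label{sec:sr}

The first lemma says that an element of small rank is almost annihilated by a large part of a given hereditary subalgebra.

\begin{lemma}\label{lem:general}
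Let $A$ have \textup{(F)} and bounded perforation with constant $m$, and put $N=m(m+2)$. Let $H\subseteq A$ be hereditary, let $\phi\colon\mathrm C_0((0,1])\otimes\M_N\to H$ be a *-homomorphism, and let $c=\phi(f\otimes e_{11})$ with $f\ge0$ compactly supported. For every $b\in\widetilde Ac$ and $\eta>0$ there is $r_0\in H$ such that
\[
c\precsim r_0^*r_0,\qquad r_0bb^*r_0^*\le\eta^2r_0r_0^* .
\]
\end{lemma}

\begin{proof}
Let $\iota$ be the identity function. Put $e=\phi(\iota\otimes1)$, $\xi=[\phi(\iota\otimes e_{11})]$ and $\gamma=[c]$, so that $\gamma\ll\xi$. Writing $\M_N=\M_{m+2}\otimes\M_m$, identify $\Her(e)$ with $\M_m(\Her(e_0))$, where $e=e_0\otimes1_m$ and $[e_0]=(m+2)\xi$. Let $d=ebb^*e$ and $d_0=m\sum_id_{ii}$. Then $d\le d_0\otimes1_m$ and $[d_0]\le m\gamma$.

Put $w_0=(\eta^2e_0^2-d_0)_+$ and $\omega=[w_0]$. From $\eta^2e_0^2\le w_0+d_0$ we get
\begin{equation}\label{eq:count}
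(m+2)\xi\le\omega+m\gamma .
\end{equation}
Modulo $\I(\omega)$ this gives $(m+2)\xi\ll m\xi$, so $x=m\xi$ satisfies $2x\le x\ll x$ there. By Lemma \ref{lem:pi}, $\xi$ vanishes in this quotient. Therefore $\gamma\le k\omega$ for some $k\geq1$.

By \eqref{eq:count} and induction, $(m+2j)\gamma\le j\omega+m\gamma$ for all $j$. Taking $j=mk$ gives $2j\gamma\le2j\omega$. Hence $\gamma\le m\omega=[w]$, where $w=w_0\otimes1_m$. Let $r_0=we$. Then
\[
r_0(\eta^2-bb^*)r_0^*=w(\eta^2e^2-d)w\ge w\bigl((\eta^2e_0^2-d_0)\otimes1_m\bigr)w=w^3 .
\]
This proves the second assertion. It also shows that $w\precsim r_0r_0^*$, which proves the first.
\end{proof}

\begin{proposition}\label{prop:elim}
Let $A$, $N$ and $H$ be as in Lemma \ref{lem:general}. Let $I_0$ be the ideal generated by the ranges of all *-homomorphisms $\mathrm C_0((0,1])\otimes\M_N\to H$. If $a\in\widetilde A$ and $Ha=0$, then
\[
a+I_0a\subseteq\overline{\GL(\widetilde A)a}.
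\]
\end{proposition}

\begin{proof}
Call the right-hand side $X$. Let $c$ be as in Lemma \ref{lem:general} and let $y,t\in\widetilde A$. We first show that $a+ycta\in X$.

Fix $\delta,\eta>0$ and choose $r_0$ for $b=yc$. There is $z\in\overline{\widetilde Ar_0}$ with $zz^*=(c-\delta/2)_+$. Put $r=\psi(zz^*)z$, where $\psi(s)=\max(s,\delta/2)^{-1/2}$, and put $c_\delta=(c-\delta)_+$. Then
\[
\|r\|\le1,\qquad c_\delta rr^*=c_\delta,\qquad ra=0,\qquad\|ryc_\delta\|\le\|rb\|\le\eta .
\]
Let $b'=(1-r^*r)yc_\delta$ and $s=b'r$. Then $\|b'-b\|\le\delta\|y\|+\eta$, $sr^*=b'$ and $sa=0$. Moreover $s^2=0$, because $c_\delta r(1-r^*r)=0$. For small $\lambda>0$ both $1+\lambda^{-1}s$ and $1+\lambda r^*t$ are invertible, and
\[
(1+\lambda^{-1}s)(1+\lambda r^*t)a=a+\lambda r^*ta+b'ta .
\]
Letting $\lambda$, and then $\delta$ and $\eta$, tend to zero gives $a+ycta\in X$.

For invertible $g$ we now have $ga+ycta=g\bigl(a+(g^{-1}y)cta\bigr)\in X$. Hence $X+ycta\subseteq X$. The elements $yct$ span a dense subspace of $I_0$, and $a\in X$, so the result follows.
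\end{proof}

\begin{theorem}\label{thm:sr1}
A C*-algebra with bounded perforation has stable rank one if and only if it has \textup{(F)} and \textup{(K)}.
\end{theorem}

\begin{proof}
Necessity was noted in Section 2. Suppose that $A$ has (F) and (K). We may assume that $A$ is stable, and it suffices to approximate each $x\in1+A$ by invertibles. Let $0<\epsilon<1$ and put
\[
a=(|x|-\epsilon)_+,\qquad H=\Her\bigl((\epsilon-|x|)_+\bigr)\subseteq A .
\]
Then $Ha=0$. Let $I$ be the ideal generated by $H$, and let $I_0\subseteq I$ be as in Proposition \ref{prop:elim}.

By Glimm's lemma, $H/(H\cap I_0)$ is subhomogeneous. It is full and hereditary in $I/I_0$, so $I/I_0$ is of type I. By Lemma \ref{lem:K}(i) and (iv), $\sr(I/I_0)=1$.

Modulo $I$ we have $|x|\ge\epsilon$. By Lemma \ref{lem:K}(iii) and (ii), $x$ is invertible modulo $I$ and there is $g\in\GL(\widetilde A)$ with $g^{-1}x\in1+I$. It follows that the image of $x$ in $\widetilde A/I_0$ is a limit of invertibles. Taking the unitary part of a nearby invertible and lifting it, we find a unitary $u\in\widetilde A$ such that $x-u|x|$ has norm less than $\epsilon$ modulo $I_0$.

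Let $x=v|x|$ be the polar decomposition and put $x_1=va\in\overline{\widetilde Aa}$, so that $\|x-x_1\|\le\epsilon$. The element $z=u^*x_1-a$ lies in $\overline{\widetilde Aa}$ and has norm less than $3\epsilon$ modulo $I_0$. Choose $e$ in an approximate unit of $I_0$ with $\|z-ez\|<3\epsilon$. Since $ez\in\overline{I_0a}$, Proposition \ref{prop:elim} gives $a+ez\in\overline{\GL(\widetilde A)a}$. As $a$ is positive, this set consists of limits of invertibles. Finally, $\|x-u(a+ez)\|<4\epsilon$.
\end{proof}

The next theorem, together with the lower bounds recalled in Section 2, proves Theorem \ref{thm:main}(ii).

\begin{theorem}\label{thm:sr2}
If $\Cu(A)$ is almost unperforated and $A$ has no unital purely infinite simple quotient, then $\sr(A)\le\max\{2,\sr(A_{\mathrm{ab}})\}$.
\end{theorem}

\begin{proof}
Let $n$ be the right-hand side, which we may assume finite. We must approximate each column $x\in\widetilde A^n$ by columns $x'$ with $x'^*x'$ invertible.

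Call $c\in A_+$ \emph{thin} if $2[c]\ll[b]$ for some $b\in A_+$. The commutator ideal $J$ is generated by the elements $z$ with $z^2=0$, and for these $t^*(z^*z-\delta)_+t$ is thin. So sums of thin elements approximate every element of $J_+$. After a perturbation $x^*x$ is invertible modulo $J$, and then $x^*x+c_1+\dots+c_l$ is invertible for some thin $c_i$. By induction it suffices to prove the following: if $x^*x+c+d$ is invertible, with $c$ thin and $d\ge0$, then $x'^*x'+d$ is invertible for some $x'$ arbitrarily close to $x$.

After multiplying by a scalar unitary matrix, we may assume that the second entry $x_2$ lies in $A$. Take continuous functions $f,g\colon[0,1]\to[0,1]$ vanishing near $0$, with $f(1)=1$ and $gf=f$. Take $u$ far along an approximate unit of $A$, and compress the nonscalar parts of the entries of $x$ by $f(u)$. Then $e=g(u)$ commutes with the entries of $x$, and $2[c]\le[e]\ll[u]$.

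Let $x=v|x|$ and $x'_0=v(|x|-\eta)_+$, where $0<\eta<1$ is so small that $x_0'^*x_0'+c+d$ is invertible. Put $q=(\eta^2-xx^*)_+$ and $H=\overline{q\M_n(A)q}$. Then $Hx_0'=0$.

We claim that $H$ is full. Otherwise it vanishes in $\M_n(Q)$ for a nonzero quotient $Q$ of $A$, and $xx^*\ge\eta^2$ in the multiplier algebra of $\M_n(Q)$. Then $x_2x_2^*\ge\eta^2$, so $Q$ is unital, and $n[1]\le[1]$ in $\Cu(Q)$. By Lemma \ref{lem:pi} this contradicts the hypothesis.

Let $E=e\otimes1_n$. We have $\eta^2E^2\le EqE+Exx^*E$ and $Ex=xe$. Hence $2[e]\le[w]+[e]$, where $w=q^{1/2}E^2q^{1/2}\in H$. Since $H$ is full, we may enlarge $w\in H_+$ so that also $[e]\le k[w]$ for some $k\geq1$. Then
\[
(2k+2)[c]\le(k+1)[e]\le k[w]+[e]\le2k[w],
\]
so $c\precsim w$. Choose a column $r\in w^{1/2}A^n$ with $\|r\|^2\le\|c\|+1$ and with $r^*r$ so close to $c$ that $x_0'^*x_0'+r^*r+d$ is invertible. As $r^*x_0'=0$, the column $x'=x_0'+\eta r$ satisfies
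\[
x'^*x'+d\ge\eta^2(x_0'^*x_0'+r^*r+d).
\]
Since $\eta$ can be arbitrarily small, this finishes the proof.
\end{proof}

\begin{corollary}\label{cor:tensor}
Let $B$ be a separable simple $\Z$-stable ASH algebra and let $A$ be any C*-algebra. Then $A\otimes B$ has \textup{(F)} if and only if $A$ does. The stable rank of $A\otimes B$ is
\begin{enumerate}
\item $1$, if $A$ has \textup{(F)} and $A\otimes B$ has \textup{(K)};
\item $\infty$, if $B$ is unital and some unital simple quotient of $A$ is not stably finite;
\item $2$ in all other cases.
\end{enumerate}
If $\mathrm K_*(B)=0$, then $A\otimes B$ always has \textup{(K)}. The algebra $A\otimes\Z$ has \textup{(K)} if and only if $A$ does.
\end{corollary}

\begin{proof}
Since $B$ is simple and nuclear, the quotients of $A\otimes B$ are the algebras $Q\otimes B$ with $Q$ a quotient of $A$. If $Q\otimes\K$ has a nonzero properly infinite projection, then $Q\otimes\K\otimes B$ contains the purely infinite simple algebra $\mathcal O_\infty\otimes B$. Conversely, suppose that $Q\otimes\K\otimes B$ has such a projection. Then so does $Q\otimes\K\otimes B_0$ for some subhomogeneous $B_0\subseteq B$. Applying a suitable irreducible representation of $B_0$ gives one in $Q\otimes\K$. This proves the first assertion.

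The algebra $A\otimes B$ is $\Z$-stable, so it has no characters and its Cuntz semigroup is almost unperforated. Let $Q$ be unital and simple. By Lemma \ref{lem:pi} and the first assertion, $Q\otimes B$ is purely infinite if and only if $Q$ fails (F), that is, if and only if $Q$ is not stably finite. Now apply Theorems \ref{thm:sr1} and \ref{thm:sr2}. The last two statements follow from the K\"unneth formula.
\end{proof}

This proves Theorem \ref{thm:main}(iii). The corollary applies to every separable nonelementary simple limit of recursive subhomogeneous algebras with no dimension growth, since these are $\Z$-stable \cite{Win,Tik}.

\subsection{Reduction of the topological dimension}\label{sec:dim}

Until the end of Theorem \ref{thm:range}, $A$ is separable and has (F), and $S$ and $T$ are as in Section \ref{sec:S}. By Corollary \ref{cor:tensor}, $S$ is weakly cancellative.

A \emph{diagonal complex} $C$ is a 1-dimensional NCCW-complex with commutative $E$. Its elements consist of a scalar $x_i$ for each vertex $i$ and a function $c_e\in\mathrm C([0,1],\M_{d_e})$ for each edge $e$. The matrices $c_e(0)$ and $c_e(1)$ are diagonal, with entries that are prescribed $x_i$ or zero.

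Let $\Omega$ be the disjoint union of the vertex set and the closed edges. Each $\omega\in\Omega$ gives a representation $\ev_\omega$. It is irreducible if $\omega$ is a vertex or an interior point, and then we call $\omega$ its own \emph{constituent}. The constituents of an end of an edge are the vertices occurring in it; there may be none.

For $c\in C_+$ put $\hat c(\omega)=\Tr(\ev_\omega c)$. The set $P(C)$ of these functions consists of all continuous $f\geq0$ on $\Omega$ whose value at each end is the sum, with multiplicities, of the values at its constituents. A trace $\sigma\in\T(C)$ is given by a measure on the spectrum of the ideal where it is densely finite, and is infinite off that ideal. So $\sigma(c)$ is a monotone function of $f=\hat c$, which we write as $\sigma(f)$. The same description applies to $C\otimes\WW$, and we identify $\T(C)$ with $\T(C\otimes\WW)$ by $\sigma\mapsto\sigma\otimes\Tr$.

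Write $f'\prec f$ if $f'<f$ on the closure of $\{f'>0\}$. By compactness, this implies that $f'\le(1-\delta)f$ for some $\delta>0$, and that $f'(\omega')\le f(\omega)$ whenever $\omega$ and $\omega'$ are close enough. If $f=\hat c$ and $f'\prec f$, then $f'\prec\widehat{(c-\delta)_+}\prec f$ for small $\delta$. Therefore $\sigma(f)=\sup_{f'\prec f}\sigma(f')$. Moreover, $\sigma_\alpha\to\sigma$ in $\T(C)$ if and only if
\begin{equation}\label{eq:top}
\limsup\sigma_\alpha(f')\le\sigma(f)\le\liminf\sigma_\alpha(f)\qquad\text{whenever }f'\prec f.
\end{equation}

\begin{definition}
A \emph{model} is a diagonal complex $C$ with an additive, homogeneous and monotone map $\Phi\colon P(C)\to S$ such that $\Phi(f)=\sup_{f'\prec f}\Phi(f')$, and $\Phi(f')\ll\Phi(f)$ whenever $f'\prec f$. A \emph{relation} of the model is a pair $u,v\in P(C)$ such that $\Phi(u^+)\le\Phi(v)$ for some $u^+\succ u$.
\end{definition}

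A model defines a continuous linear map $\Phi^*\colon T\to\T(C)$ by $(\Phi^*\tau)(f)=\Phi(f)(\tau)$.

\begin{lemma}\label{lem:tests}
Let $(C,\Phi)$ be a model, let $d$ be a metric for $\T(C)$, and let $\epsilon>0$.
\begin{enumerate}
\item There is a finite set $\mathcal F$ of pairs $f'\prec f$ such that $d(\sigma,\sigma')<\epsilon$ whenever $\sigma(f')\le\sigma'(f)$ and $\sigma'(f')\le\sigma(f)$ for all pairs in $\mathcal F$.
\item There is a finite set $\mathcal R$ of relations such that $d(\sigma,\Phi^*(T))<\epsilon$ whenever $\sigma(u)\le\sigma(v)$ for all $(u,v)\in\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, by compactness, there are nets $\sigma_\alpha\to\sigma$ and $\sigma'_\alpha\to\sigma'$ with $\sigma\ne\sigma'$ that eventually satisfy the inequalities for each pair. For $f'\prec f''\prec f$, \eqref{eq:top} gives
\[
\sigma(f')\le\liminf\sigma_\alpha(f')\le\limsup\sigma'_\alpha(f'')\le\sigma'(f).
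\]
So $\sigma\le\sigma'$, and by symmetry $\sigma=\sigma'$.

(ii) Otherwise there is a net $\sigma_\alpha\to\sigma\notin\Phi^*(T)$ that eventually satisfies each relation. Suppose that $\Phi(u)\le\Phi(v)$ and $u'\prec u$. Then $(u',v')$ is a relation for some $v'\prec v$, and \eqref{eq:top} gives $\sigma(u')\le\sigma(v)$. Hence $\sigma(u)\le\sigma(v)$. So $\Phi(f)\mapsto\sigma(f)$ is a well defined additive monotone map from a submonoid of $S$ to $[0,\infty]$.

Since $[0,\infty]$ is injective among positively ordered monoids \cite{Weh}, this map extends to an additive monotone map $\lambda$ on $S$. Then $x\mapsto\sup_{x'\ll x}\lambda(x')$ is a functional \cite[Section 2.2]{Rob3}, hence evaluation at some $\tau\in T$. By the definition of a model, it sends $\Phi(f)$ to $\sigma(f)$. Thus $\sigma=\Phi^*\tau$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:step}
Let $(C,\Phi)$, $d$ and $\epsilon$ be as above. There are a model $(C',\Phi')$ and a *-homomorphism $\gamma\colon C\otimes\WW\to C'\otimes\WW$ such that
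\[
d(\gamma^*\Phi'^*\tau,\Phi^*\tau)<\epsilon,\qquad d(\gamma^*\sigma,\Phi^*(T))<\epsilon
\]
for all $\tau\in T$ and $\sigma\in\T(C')$.
\end{proposition}

\begin{proof}
Take $\mathcal F$ and $\mathcal R$ from Lemma \ref{lem:tests}. For each pair in $\mathcal F$ choose $f'\prec f''\prec f$. For each pair in $\mathcal R$ choose $u\prec u_1\prec u_2$ and $v'\prec v$ with $\Phi(u_2)\ll\Phi(v')$. We call $(f',f'')$, $(f'',f)$, $(u,u_1)$, $(u_1,u_2)$ and $(v',v)$ the \emph{test pairs}.

\emph{Step 1: the vertices.} Choose $N\ge2$ such that every test pair $(w',w)$ satisfies $w'(\omega')\le w(\omega)$ whenever $\omega,\omega'$ lie on one edge at distance at most $1/N$. The \emph{grid points} are the vertices and the points $k/N$ of the edges. Let $Y$ be the set of irreducible grid points. For $y\in Y$, let $p_y\in P(C)$ be affine between grid points, equal to $1$ at $y$ and to $0$ on the rest of $Y$. Let $\Omega_y$ be the closure of $\{p_y>0\}$, and put $h_y=\Phi(p_y)$.

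The function $\sum_yw(y)p_y$ is the piecewise affine interpolant of $w$. So for each test pair,
\begin{equation}\label{eq:grid}
\Phi(w')\le\sum_yw(y)h_y,\qquad\sum_yw'(y)h_y\le\Phi(w).
\end{equation}
Choose $h'_y\ll h_y$ large enough for the following two conditions.
\begin{itemize}
\item[(a)] $\Phi(f')\le\sum_yf(y)h_y'$ for each pair in $\mathcal F$.
\item[(b)] If $Z\subseteq Y$ and $\sum_{z\in Z}p_z>0$ on $\Omega_y$, then $h_y\le\infty\sum_{z\in Z}h_z'$.
\end{itemize}
Condition (a) is possible by \eqref{eq:grid}, since $\Phi(f')\ll\Phi(f'')$. Condition (b) is possible because $p_y\prec M\sum_{z\in Z} p_z$ for large $M$.

By \eqref{eq:grid}, $\sum u_1(y)h_y\ll\sum v(y)h_y$ for each relation in $\mathcal R$. Let $\sigma_i$ and $g_i$, $1\le i\le n$, be given by Lemma \ref{lem:shen}, and regard $\sigma_i$ as the trace $f\mapsto\sum_y\sigma_i(y)f(y)$. Choose $a_i\in(A\otimes\WW)_+$ with $[a_i]\ll g_i$ and $h_y'\le\sum_i\sigma_i(y)[(a_i-1)_+]$ for all $y$. With $\bar g_i=\langle1,a_i\rangle\le g_i$ we have
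\begin{equation}\label{eq:vertices}
h_y'\le\sum_i\sigma_i(y)\bar g_i\le\sum_i\sigma_i(y)g_i\le h_y,\qquad\sigma_i(u_1)\le\sigma_i(v).
\end{equation}

\emph{Step 2: the edges.} For $J\subseteq\{1,\dots,n\}$ put $\sigma_J=\sum_{j\in J}\sigma_j$ and $I_J=\bigcap_{j\in J}\I(\bar g_j)$, with $I_\varnothing=A\otimes\WW$. Call $(i,J)$ \emph{admissible} if for each $y\in\supp\sigma_i$ there is a grid point $\omega(y)\in\Omega_y$ all of whose constituents lie in $\supp\sigma_J$. We claim that
\[
\I(g_i)\subseteq\sum_{J:\ (i,J)\text{ admissible}}I_J .
\]

Let $\mathfrak p$ be a primitive ideal not containing $\I(g_i)$, and let $J=\{j:\I(\bar g_j)\not\subseteq\mathfrak p\}$. As $\mathfrak p$ is prime, $I_J\not\subseteq\mathfrak p$. So it suffices to show that $(i,J)$ is admissible. Put $Z=Y\setminus\supp\sigma_J$. By \eqref{eq:vertices}, $\I(h_z')\subseteq\mathfrak p$ for $z\in Z$, while $\I(h_y)\not\subseteq\mathfrak p$ for $y\in\supp\sigma_i$. By (b), $\sum_{z\in Z}p_z$ vanishes somewhere on $\Omega_y$, and hence at a grid point of $\Omega_y$. No constituent of this point lies in $Z$. This proves the claim.

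Since $[a_i]\ll g_i$, we may cut down and rescale strictly positive elements of the ideals $I_J$ to obtain a positive element $a_e$ for each admissible $e=(i,J)$, in such a way that
\begin{equation}\label{eq:edges}
[a_i]\ll\infty\sum_J[(a_{(i,J)}-1)_+],\qquad[a_{(i,J)}]\ll\infty\bar g_j\quad(j\in J).
\end{equation}

\emph{Step 3: the new model.} Let $K\in\mathbb N$ and $\eta>0$; they will be fixed in Step 5. Let $C'$ have vertices $1,\dots,n$ and one edge for each admissible $e=(i,J)$, with
\[
c_e(0)=\diag(x_J,\dots,x_J,0),\qquad c_e(1)=\diag(x_J,\dots,x_J,x_i).
\]
Here $x_J=\diag(x_j)_{j\in J}$ is repeated $K$ times. For $f\in P(C')$ let $f_e$ be its restriction to $e$, and put
\[
\Phi'(f)=\sum_if(i)\bar g_i+\eta\sum_e\langle f_e,a_e\rangle .
\]
This map is additive, homogeneous and monotone, and it preserves the required suprema by monotone convergence.

Let $f'\prec f$ in $P(C')$. We check the hypothesis of Lemma \ref{lem:int}, with $y=\Phi'(f)$, for each nonzero term of $\Phi'(f')$.
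\begin{itemize}
\item If $f'(i)>0$, then $f_e(1)>0$ for all $e=(i,J)$. So $[a_i]\ll\infty\Phi'(f)$ by \eqref{eq:edges}.
\item If $f'_e\neq0$ and $t_0=\inf\{t:f'_e(t)>0\}$ is positive, then $f_e>0$ near $t_0$. So $[(a_e-t_0)_+]\ll[(a_e-s)_+]\le\infty\Phi'(f)$ for some $s<t_0$.
\item If $t_0=0$ and $e=(i,J)$, then $f_e(0)>0$, so $f(j)>0$ for some $j\in J$. Then $[a_e]\ll\infty\Phi'(f)$ by \eqref{eq:edges}.
\end{itemize}
Choose $\delta>0$ with $f'\le(1-\delta)f$. Lemma \ref{lem:int} gives $\Phi'(f')\ll\Phi'(f')+\delta\Phi'(f)\le\Phi'(f)$. So $(C',\Phi')$ is a model.

\emph{Step 4: the homomorphism.} Identifying matrix algebras over $\WW$ with $\WW$, define
\[
\pi_i=\bigoplus_{y\in\supp\sigma_i}\ev_y\otimes\theta_{\sigma_i(y)}\colon C\otimes\WW\to\WW .
\]
Then $\Tr\circ\pi_i=\sigma_i\otimes\Tr$. Put $\pi_J=\diag(\pi_j)_{j\in J}$.

Fix an admissible $e=(i,J)$. For $y\in\supp\sigma_i$ there is a segment $L_y\subseteq\Omega_y$, possibly a single point, of length at most $1/N$, that joins $\omega(y)$ to a point having $y$ as a constituent. Let $C_0$ be the ideal of elements of $C$ that vanish on $\supp\sigma_J$ and on all the $L_y$.

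Consider the homotopy classes of *-homomorphisms $(C/C_0)\otimes\WW\to\WW$. They form an abelian monoid under direct sum. By Lemma \ref{lem:homotopy} every element is idempotent, and the automorphisms $\theta_t$ do not change classes. Sliding along $L_y$ shows that the class of $\ev_y\otimes\id$ is a summand of that of $\ev_{\omega(y)}\otimes\id$. The latter is absorbed by $[\pi_J]$, by admissibility. Hence $[\pi_J]+[\pi_i]=[\pi_J]$.

So there is a path of *-homomorphisms $\rho_{e,t}\colon C\otimes\WW\to\M_{|J|+1}(\WW)$, all vanishing on $C_0\otimes\WW$, with
\[
\rho_{e,0}=\diag(\pi_J,0),\qquad\rho_{e,1}=\diag(\pi_J,\pi_i).
\]
Write $\Tr\circ\rho_{e,t}=\sigma_{e,t}\otimes\Tr$. The path is made of slides along segments and of homotopies of endomorphisms of $\WW$. Along the latter, $\Tr$ is scaled by a finite and continuous factor, as one sees on the Pedersen ideal. So $\sigma_{e,t}(f)$ is finite and continuous in $t$ for each $f\in P(C)$. Moreover, for each test pair,
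\begin{equation}\label{eq:support}
\sigma_J(w)=0\quad\Longrightarrow\quad\sigma_{e,t}(w')=0\text{ for all }t.
\end{equation}
Indeed, if $\sigma_J(w)=0$ then $w$ vanishes on $\supp\sigma_J$ and at each $\omega(y)$, so $w'$ vanishes on $\supp\sigma_J$ and on each $L_y$.

Define $\gamma$ to be $\pi_i$ at the vertex $i$, and $\diag(\pi_J,\dots,\pi_J,\rho_{e,t})$, with $K-1$ copies of $\pi_J$, at the point $t$ of the edge $e$. The boundary conditions of $C'\otimes\WW$ hold. We have $(\gamma^*\sigma)(f)=\sigma(\gamma_*f)$, where $\gamma_*f\in P(C')$ is given by
\[
(\gamma_*f)(i)=\sigma_i(f),\qquad(\gamma_*f)_e(t)=(K-1)\sigma_J(f)+\sigma_{e,t}(f).
\]

\emph{Step 5: the constants.} The traces $\sigma_{e,t}$ do not depend on $K$ or $\eta$. Let $(u,v)\in\mathcal R$. By \eqref{eq:vertices}, $\gamma_*u\le\gamma_*v$ at the vertices. Consider an edge $e=(i,J)$. If $\sigma_J(u_1)=0$, then $(\gamma_*u)_e=0$ by \eqref{eq:support}. Otherwise $\sigma_J(u)<\sigma_J(u_1)$, and for large $K$
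\[
(\gamma_*u)_e\le(K-1)\sigma_J(u_1)\le(K-1)\sigma_J(v)\le(\gamma_*v)_e .
\]
Fix one $K$ that works for all relations in $\mathcal R$ and all edges. Then every $\gamma^*\sigma$ satisfies these relations, which gives the second conclusion.

Now let $(f',f)\in\mathcal F$. By \eqref{eq:vertices} and (a),
\[
\Phi'(\gamma_*f)\ge\sum_i\sigma_i(f)\bar g_i\ge\sum_yf(y)h_y'\ge\Phi(f').
\]
By \eqref{eq:vertices} and \eqref{eq:grid}, the vertex part of $\Phi'(\gamma_*f')$ is at most $\Phi(f'')\le(1-\delta)\Phi(f)$, for some $\delta>0$. If $(\gamma_*f')_e\ne0$, then \eqref{eq:support} gives $j\in J$ with $\sigma_j(f'')>0$. Since $\sigma_j(f'')\bar g_j\le\Phi(f)$, \eqref{eq:edges} shows that $[a_e]$ is bounded by a finite multiple of $\Phi(f)$. So for small $\eta$ the edge part is at most $\delta\Phi(f)$, and $\Phi'(\gamma_*f')\le\Phi(f)$. Fix one $\eta$ that works for all of $\mathcal F$. The first conclusion follows from Lemma \ref{lem:tests}(i).
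\end{proof}

The following is a precise form of Theorem \ref{thm:main}(iv).

\begin{theorem}\label{thm:range}
If $A$ is separable and has \textup{(F)}, then $\QT(A)\cong\T(B)$ as topological cones for some $B=\varinjlim(C_n\otimes\WW,\gamma_n)$, where the $C_n$ are 1-dimensional NCCW-complexes.
\end{theorem}

\begin{proof}
Let $(b_n)$ be a dense sequence of positive contractions in $A\otimes\WW$ in which each term is repeated infinitely often. The cone $D=\mathrm C_0((0,1])$ is a diagonal complex. As in Step 3 above, $\Psi_n(f)=\langle f,b_n\rangle$ defines a model on it. The trace $\Psi_n^*\tau$ determines the numbers $[(b_n-t)_+](\tau)$, so the maps $\Psi_n^*$ separate the points of $T$. Fix a metric $d$ for $\T(D)$.

Start with $(C_1,\Phi_1,d_1)=(D,\Psi_1,d)$. Given $(C_n,\Phi_n,d_n)$, apply Proposition \ref{prop:step} with $\epsilon=2^{-n}$ and put
\[
C_{n+1}=C'\oplus D,\qquad\Phi_{n+1}=\Phi'\oplus\Psi_{n+1},\qquad\gamma_n=\gamma\oplus0 .
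\]
Choose a metric $d_{n+1}$ for $\T(C_{n+1})$ for which $\gamma_n^*$ and the projection to $\T(D)$ are contractive.

The maps $\gamma_n^*\cdots\gamma_{m-1}^*\Phi_m^*$ converge uniformly, as $m\to\infty$, to a continuous linear map $\beta_n\colon T\to\T(C_n)$ within $2^{1-n}$ of $\Phi_n^*$. Together these define a map $\beta$ from $T$ to $\varprojlim\T(C_n)$, which is $\T(B)$ by \cite[Theorem 3.12]{ERS}.

If $\beta(\tau)=\beta(\tau')$, then $d(\Psi_n^*\tau,\Psi_n^*\tau')\le2^{2-n}$ for all $n$. Because of the repetitions, $\tau=\tau'$. Given $(\sigma_n)\in\varprojlim\T(C_n)$, choose $\tau_n\in T$ with $d_n(\sigma_n,\Phi_n^*\tau_n)<2^{-n}$. Then $d_k(\sigma_k,\beta_k\tau_n)\le3\cdot2^{-n}$ for $k\le n$, so $\beta$ has dense range. As $T$ is compact, $\beta$ is a homeomorphism.
\end{proof}

It remains to remove the second dimension from $C_n\otimes\WW$. The method is that of Eilers, Loring and Pedersen, which is also used in \cite[Section 3.2]{San}. We include the argument.

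\begin{proposition}\label{prop:holes}
If $C$ is a 1-dimensional NCCW-complex, then $C\otimes\WW\in\NN$.
\end{proposition}

\begin{proof}
Every hereditary subalgebra of $D=C\otimes\WW$ is Morita equivalent to an ideal $I\otimes\WW$. So it has trivial $\mathrm K_0$-group, and it has stable rank one by Corollary \ref{cor:tensor}.

Let $\epsilon>0$ and let $F$ be a finite subset of $P=C\otimes R$, where $R\subseteq\WW$ is a 1-dimensional NCCW-complex. Subdivide the edges of $C$ and $R$. Each product $Q$ of two edges is a square and carries a restriction map $P\to\mathrm C(Q,\M_{k_Q})$. We may assume that the elements of $F$ vary by less than $\epsilon$ on each square. The sum $J$ of the algebras $J_Q=\mathrm C_0(\operatorname{int}Q,\M_{k_Q})$ is an ideal of $P$, and $P/J$ is a 1-dimensional NCCW-complex.

Write $N_Q=\overline{J_QDJ_Q}\cong\M_{k_Q}(H_Q)$ and $N=\bigoplus_Q N_Q$. Identify $Q$ with the closed unit disc. Its coordinate function gives a normal multiplier $Z_Q$ of $H_Q$ that is unitary modulo $H_Q$, and $f\in P$ acts on $N_Q$ as $f|_Q(Z_Q)$. The algebra $C^*(1,Z_Q)+H_Q$ is an extension of a quotient of $\mathrm C(\mathbb T)$ by $H_Q$, and its index map is zero. So it has stable rank one, and it contains a unitary $U_Q$ with $U_Q-Z_Q\in H_Q$. Define
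\[
\psi(f)=f+\sum_Q\bigl(f|_{\partial Q}(U_Q)-f|_Q(Z_Q)\bigr)\in P+N\subseteq D\qquad(f\in P).
\]
Modulo $N$ the map $\psi$ is the quotient map, and on $N_Q$ the element $\psi(f)$ acts as $f|_{\partial Q}(U_Q)$. An element of $P+N$ is determined by its class modulo $N$ and its action on $N$. Therefore $\psi$ is a *-homomorphism that vanishes on $J$. For $f\in F$ we have $\|\psi(f)-f\|\le2\epsilon$. So $F$ is approximately contained in an image of $P/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(v)]
By Corollary \ref{cor:tensor}, (F) is equivalent to $\sr(A\otimes\W)=1$. Suppose that $A$ has (F), and take $B$ from Theorem \ref{thm:range}. It is separable and nuclear, and $\T(B)\cong\T(A)$. By Theorem \ref{thm:class},
\[
A\otimes\WW\cong B\otimes\WW=\varinjlim C_n\otimes\WW\otimes\WW .
\]
Since $\WW\otimes\WW\cong\WW$, Proposition \ref{prop:holes} gives $A\otimes\WW\in\NN$. By Lemma \ref{lem:her}, $A\otimes\W\in\NN$.

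Algebras in $\NN$ have decomposition rank at most one \cite{Win,KW}. Decomposition rank zero would make $A\otimes\W$ a nonzero AF-algebra, which is impossible because its $\mathrm K_0$-group vanishes. Finally, finite decomposition rank passes to stabilizations and quotients and implies quasidiagonality \cite{KW}. So if $\dr(A\otimes\W)<\infty$, then $A\otimes\W$ has (F), and hence so does $A$.
\end{proof}

\begin{corollary}\label{cor:last}
Let $B\in\NN$ be simple with $\mathrm K_0(B)=\mathrm K_1(B)=0$, and let $A$ be separable and nuclear. Then $A\otimes B\in\NN$ if and only if $A$ has \textup{(F)}.
\end{corollary}

\begin{proof}
The algebras $B$ and $B\otimes\W$ are simple and KK-contractible, have finite nuclear dimension, and have the same scaled trace cone. So they are isomorphic by \cite[Theorem 7.5]{EGLN}. Apply Corollary \ref{cor:tensor}, and then Theorem \ref{thm:main}(v) to $A\otimes B$.
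\end{proof}

\begin{thebibliography}{99}\small
\bibitem{APTV} R. Antoine, F. Perera, H. Thiel and E. Vilalta, \emph{Pure C*-algebras}, arXiv:2406.11052.
\bibitem{BGSW} J. Bosa, J. Gabe, A. Sims and S. White, \emph{The nuclear dimension of $\mathcal O_\infty$-stable C*-algebras}, Adv. Math. 401 (2022).
\bibitem{BP} L. Brown and G. Pedersen, \emph{On the geometry of the unit ball of a C*-algebra}, J. Reine Angew. Math. 469 (1995).
\bibitem{CEI} K. Coward, G. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. 623 (2008).
\bibitem{Dean} A. Dean, \emph{A continuous field of projectionless C*-algebras}, Canad. J. Math. 53 (2001).
\bibitem{EHS} E. Effros, D. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980).
\bibitem{ELP} S. Eilers, T. Loring and G. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. 499 (1998).
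\bibitem{EGLN} G. Elliott, G. Gong, H. Lin and Z. Niu, \emph{The classification of simple separable KK-contractible C*-algebras with finite nuclear dimension}, J. Geom. Phys. 158 (2020).
\bibitem{ENST} G. Elliott, Z. Niu, L. Santiago and A. Tikuisis, \emph{Decomposition rank of approximately subhomogeneous C*-algebras}, Forum Math. 32 (2020).
\bibitem{ERS} G. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a C*-algebra}, Amer. J. Math. 133 (2011).
\bibitem{FLL} X. Fu, K. Li and H. Lin, \emph{Tracial approximate divisibility and stable rank one}, J. London Math. Soc. 106 (2022).
\bibitem{Jac} B. Jacelon, \emph{A simple, monotracial, stably projectionless C*-algebra}, J. London Math. Soc. 87 (2013).
\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Non-simple purely infinite C*-algebras}, Amer. J. Math. 122 (2000).
\bibitem{KW} E. Kirchberg and W. Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. 15 (2004).
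\bibitem{KK} A. Kishimoto and A. Kumjian, \emph{Simple stably projectionless C*-algebras arising as crossed products}, Canad. J. Math. 48 (1996).
\bibitem{Lin} H. Lin, \emph{Strict comparison and stable rank one}, J. Funct. Anal. 289 (2025).
\bibitem{MR} M. Moodie and L. Robert, \emph{Cones of traces arising from AF C*-algebras}, Doc. Math. 28 (2023).
\bibitem{Nis} V. Nistor, \emph{Stable rank for a certain class of type I C*-algebras}, J. Operator Theory 17 (1987).
\bibitem{OA1} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint, September 2026, github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{The trace cone classifies Razak--Jacelon stabilizations}, preprint, September 2026, github.com/openai/math.
\bibitem{Phi} N. C. Phillips, \emph{Cancellation and stable rank for direct limits of recursive subhomogeneous algebras}, Trans. Amer. Math. Soc. 359 (2007).
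\bibitem{Rie} M. Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. 46 (1983).
\bibitem{Rob1} L. Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. 4 (2011).
\bibitem{Rob2} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. 231 (2012).
\bibitem{Rob3} L. Robert, \emph{The cone of functionals on the Cuntz semigroup}, Math. Scand. 113 (2013); arXiv:1102.1451.
\bibitem{Rob4} L. Robert, \emph{Remarks on $\Z$-stable projectionless C*-algebras}, Glasgow Math. J. 58 (2016).
\bibitem{Ror} M. R\o rdam, \emph{The stable and the real rank of $\Z$-absorbing C*-algebras}, Internat. J. Math. 15 (2004).
\bibitem{RW} M. R\o rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. 642 (2010).
\bibitem{San} L. Santiago, \emph{Reduction of the dimension of nuclear C*-algebras}, arXiv preprint, November 2012.
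\bibitem{Thi1} H. Thiel, \emph{Inductive limits of projective C*-algebras}, J. Noncommut. Geom. 13 (2019).
\bibitem{Thi2} H. Thiel, \emph{Ranks of operators and pureness of C*-algebras}, arXiv:2610.06761.
\bibitem{Tik} A. Tikuisis, \emph{Nuclear dimension, $\Z$-stability, and algebraic simplicity for stably projectionless C*-algebras}, Math. Ann. 358 (2014).
\bibitem{Vil} J. Villadsen, \emph{On the stable rank of simple C*-algebras}, J. Amer. Math. Soc. 12 (1999).
\bibitem{Weh} F. Wehrung, \emph{Injective positively ordered monoids I}, J. Pure Appl. Algebra 83 (1992).
\bibitem{Win} W. Winter, \emph{Decomposition rank of subhomogeneous C*-algebras}, Proc. London Math. Soc. 89 (2004).
\end{thebibliography}

\end{document}
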